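# A short proof of the averaging principle for slow–fast rough PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li, Pei and Xu obtained an averaging principle, in mean square and in a Hölder norm, for semilinear slow–fast evolution equations whose slow component is driven by a random rough path. We give a short proof. Its ingredients are a sewing estimate, one Taylor expansion and one energy inequality, all proved below. The argument gives convergence of all moments and needs no extra regularity of the initial condition. It also removes an almost sure bound on the rough path that the original proof uses.

## 1. Introduction

Let $H$ be a separable Hilbert space with norm $|\cdot|$ and orthonormal basis $(e_n)$. Let $Ae_n=-\lambda_ne_n$ with $0<\lambda_1\le\lambda_2\le\cdots$, let $S_t=e^{tA}$, and let $H_\alpha$ be the space with norm $|(-A)^\alpha\cdot|$. Fix $T>0$ and $\gamma\in(1/3,1/2)$. Put $V=H_{-2\gamma}$, with norm $\|\cdot\|$. For $s<t$ we always write $\tau=t-s$.

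Let $W$ be an $m$-dimensional Brownian motion. Let $\mathbf B=(B,\mathbb B)$ be an independent random $\gamma$-Hölder rough path over $\mathbb R^d$. Thus, with $B_{s,t}=B_t-B_s$,

$$\mathbb B_{s,t}-\mathbb B_{s,u}-\mathbb B_{u,t}=B_{s,u}\otimes B_{u,t},\qquad K:=1+\sup_{s<t}\frac{|B_{s,t}|}{\tau^\gamma}+\sup_{s<t}\frac{|\mathbb B_{s,t}|}{\tau^{2\gamma}}<\infty .$$

The first identity is Chen's relation. For $0<\varepsilon\le1$, and with $\mathbf W$ the Itô lift of $W$, consider

$$\begin{aligned}
dX^\varepsilon&=\big(AX^\varepsilon+F_1(X^\varepsilon,Y^\varepsilon)\big)dt+G_1(X^\varepsilon)\,d\mathbf B, & X^\varepsilon_0&=x,\\
dY^\varepsilon&=\varepsilon^{-1}\big(AY^\varepsilon+F_2(X^\varepsilon,Y^\varepsilon)\big)dt+\varepsilon^{-1/2}G_2(X^\varepsilon,Y^\varepsilon)\,d\mathbf W, & Y^\varepsilon_0&=y.
\end{aligned}\tag{1}$$

We make the following assumptions. Here $C_b^j$ means that the function and its first $j$ derivatives are bounded and continuous.

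- **(A1)** $F_1:H\times H\to H$ is bounded and Lipschitz, and $G_1\in C_b^3(V;V^d)\cap C_b^2(H;H^d)$.
- **(A2)** $F_2:H\times H\to H$ is Lipschitz and $G_2\in C_b^1(H\times H;H^m)$. Their Lipschitz constants $L_F,L_G$ in the second variable satisfy $2L_F+L_G^2<2\lambda_1$.
- **(A3)** $\mathbb EK^p<\infty$ for all $p\ge1$.

As in the Itô formulas of [1], $H^m$ carries the Hilbert–Schmidt norm.

For $z,v\in H$, let $Y^{z,v}$ solve the frozen Itô equation

$$dY=\big(AY+F_2(z,Y)\big)dt+G_2(z,Y)\,dW,\qquad Y_0=v.$$

Let $\mu^z$ be its invariant probability measure, and put $\bar F(z)=\int F_1(z,v)\,\mu^z(dv)$. The averaged equation is

$$d\bar X=\big(A\bar X+\bar F(\bar X)\big)dt+G_1(\bar X)\,d\mathbf B,\qquad \bar X_0=x.\tag{2}$$

For $U:[0,T]\to H$ write

$$|U|_\infty=\sup_t|U_t|,\qquad |U|_\eta=\sup_{s<t}\frac{|U_t-S_\tau U_s|}{\tau^\eta}.$$

The second quantity is denoted $\|U\|_{\eta,0}$ in [1].

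**Theorem.** *Assume (A1)–(A3), and let $x,y\in H$. Let $(X^\varepsilon,Y^\varepsilon)$ and $\bar X$ solve (1) and (2), in the sense recalled in Section 2. Then for every $p\ge1$ and $0<\eta\le\gamma$,*

$$\lim_{\varepsilon\to0}\mathbb E\,|X^\varepsilon-\bar X|_\eta^p=0 .$$

### Previous results

In finite dimensions, averaging for such systems is due to Pei, Inahama and Xu [2] and to Inahama [3].

The infinite-dimensional result is Theorem 2.2 of Li, Li, Pei and Xu [1]. It is the case $p=2$, $\gamma-1/4<\eta<\gamma$, $x\in H_\eta$ of the theorem above, under stronger hypotheses. In addition to our assumptions, their (H1)–(H5) require that $F_1$ is bounded and Lipschitz and $G_1,G_2$ are $C_b^3$ on every $H_\alpha$ with $\alpha\ge-2\gamma$, and that $L_F+3L_G^2<\lambda_1$.

Later papers treat coefficients that lose spatial regularity, with convergence in the supremum norm [4], and two finite-dimensional variants [5, 6]. Like [1], they use Khasminskii's time discretization [7]. I know of no other proof of the theorem of [1].

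### What is new

The main contribution is the proof. Sections 3 and 4 of [1] use twelve lemmas, several with their proofs omitted, followed by a long term-by-term estimate in two Hölder norms. We make three changes.

1. **One identity for the rough term.** Identity (9) gives both the a priori bound and stability. It replaces the estimates for compositions and differences of controlled paths.
2. **A global a priori bound in one step.** Boundedness of $G_1$ makes the a priori inequality sublinear. This gives a bound polynomial in $K$ on all of $[0,T]$ (Lemma 2), and reduces the theorem to the case of bounded $K$.
3. **A fixed-time estimate for the fast motion.** We only need that one conditional expectation is small (Lemma 6). Hölder convergence then follows by interpolation. No piecewise frozen process, sums over blocks, fourth moments or $H_\eta$ estimates are needed.

The second point also closes a gap. The November 2024 version of [1] uses a constant that bounds the rough path norm almost surely; see the sentence before its Lemma 4.2 and the proof of its Theorem 4.1. The hypotheses provide no such constant, and fractional Brownian motion has none. If the constant is allowed to be random, the stability bound in [1] is exponential in a power of it, and (A3) does not make that integrable.

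### Credit

Lemma 1 is a form of the mild sewing lemma of Gubinelli–Tindel [8] and Gerasimovičs–Hairer [9]. Comparing a solution with one step of the Euler scheme is Davie's idea [10], and (8) is the approximate flow property of that scheme, as in Bailleul [11]. Reducing averaging to an integrated drift error follows [3, 1], and freezing the slow variable is Khasminskii's idea [7]. The identification of rough and Itô integrals is the usual one [12, Section 5.1].

The inequality $\min(1,r)\le r^\kappa$ used in Lemma 2 is a familiar device for bounded coefficients. For other a priori bounds on rough PDEs, with more general coefficients, see [13, 14].

## 2. The notion of solution

Constants $C$ are deterministic. They may depend on $T,\gamma,A,x,y$ and the coefficients, but never on $\varepsilon$. Where we assume $K\le k$, they may also depend on $k$.

The semigroup is a contraction on $H$ and on $V$. Expanding in the basis $(e_n)$ gives

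$$\|z\|\le C|z|,\qquad \|(S_t-1)z\|\le t^{2\gamma}|z|,\qquad |S_tz|\le t^{-2\gamma}\|z\|.\tag{3}$$

**The slow equation.** Write $G=G_1$ and $\Gamma^{ij}=DG^j\,G^i$, and define

$$\Phi_{s,t}(z)=G(z)B_{s,t}+\Gamma(z)\mathbb B_{s,t}.$$

To a path $X$ associate

$$\Xi_{s,t}=\Phi_{s,t}(X_s),\qquad R_{s,t}=X_t-X_s-\Xi_{s,t},\qquad N=\sup_{s<t}\frac{\|R_{s,t}\|}{\tau^{2\gamma}}.$$

For any two-parameter family $\Xi$, let

$$\mathcal I(\Xi)_{s,t}=\lim_{n\to\infty}\sum_{[u,v]}S_{t-u}\Xi_{u,v}\quad\text{in }V,$$

where the sum runs over the $2^n$ equal subintervals of $[s,t]$.

Let $f:[0,T]\to H$ be bounded and measurable. A path $X\in C([0,T];H)$ is a *solution with forcing $f$* if $X_0=x$, $N<\infty$, and

$$X_t-S_\tau X_s=\int_s^tS_{t-r}f_r\,dr+\mathcal I(\Xi)_{s,t}\qquad(s<t).\tag{4}$$

Equation (4) can be rewritten as

$$R_{s,t}=(S_\tau-1)X_s+\int_s^tS_{t-r}f_r\,dr+\big(\mathcal I(\Xi)-\Xi\big)_{s,t}.\tag{5}$$

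The mild controlled solutions of [1, 9] are solutions in this sense. Indeed, $\mathcal I(\Xi)$ is by definition their rough convolution. Their remainder $X_t-S_\tau(X_s+G(X_s)B_{s,t})$ is by definition $O(\tau^{2\gamma})$ in $V$. It differs from $R_{s,t}$ by

$$(S_\tau-1)\big(X_s+G(X_s)B_{s,t}\big)-\Gamma(X_s)\mathbb B_{s,t},$$

which is $O(\tau^{2\gamma})$ in $V$ by (3). Hence $N<\infty$.

**The system.** Let $\mathcal F_t$ be the usual augmentation of the filtration generated by all of $\mathbf B$ and by $W|_{[0,t]}$. By independence, $W$ is an $(\mathcal F_t)$-Brownian motion.

Solutions of (1) and (2) are continuous adapted processes with values in $H\times H$ and $H$. Almost surely, $X^\varepsilon$ is a solution with forcing $F_1(X^\varepsilon,Y^\varepsilon)$, and $\bar X$ is a solution with forcing $\bar F(\bar X)$. The fast equation is understood through the joint lift of $B$ and $W$, as in [1, Section 3]:

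$$Y^\varepsilon_t=S_{t/\varepsilon}y+\frac1\varepsilon\int_0^tS_{(t-r)/\varepsilon}F_2(X^\varepsilon_r,Y^\varepsilon_r)\,dr+\frac1{\sqrt\varepsilon}\lim_{n\to\infty}\sum_{[u,v]}S_{(t-u)/\varepsilon}\big(G_2W_{u,v}+Q_{u,v}\big),\tag{6}$$

where

$$Q_{u,v}=D_xG_2\,G_1\int_u^vB_{u,r}\otimes dW_r+\varepsilon^{-1/2}D_yG_2\,G_2\int_u^vW_{u,r}\otimes dW_r .$$

The coefficients in the sum are evaluated at $(X^\varepsilon_u,Y^\varepsilon_u)$, and the iterated integrals are Itô integrals. The limit is almost sure in $V$, along the dyadic partitions of $[0,t]$.

The statement in [1] presupposes the existence of these solutions and of $\mu^z$, and so does ours. For the pathwise solution theory see [9, 15]. It constructs the solution on $[0,t]$ measurably from the driver on $[0,t]$, so the solution is adapted. We use no estimate from that theory or from [1]. We do use the standard existence and uniqueness of continuous mild solutions to Itô equations with Lipschitz coefficients [16, Chapter 7].

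## 3. The slow equation

This section is deterministic. Write $\delta\Xi_{s,u,t}=\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}$.

**Lemma 1 (sewing).** *Let $1<\nu\le3\gamma$. Suppose that a family $\Xi$ satisfies $|\Xi_{s,t}|\le\Lambda\tau^\gamma$ and $\|\delta\Xi_{s,u,t}\|\le\Lambda\tau^\nu$ for all $s<u<t$ in an interval $J\subset[0,T]$. Then, for $s<t$ in $J$,*

$$|\mathcal I(\Xi)_{s,t}|\le C_\nu\Lambda\tau^{\nu-2\gamma},\qquad \|\mathcal I(\Xi)_{s,t}-\Xi_{s,t}\|\le C_\nu\Lambda\tau^\nu .$$

*Proof.* Let $I_n$ be the $n$-th sum defining $\mathcal I(\Xi)_{s,t}$, and let $h=2^{-n}\tau$. With $w$ the midpoint of $[u,v]$,

$$I_{n+1}-I_n=\sum_{[u,v]}S_{t-w}\Big(S_{h/2}\,\delta\Xi_{u,w,v}+(1-S_{h/2})\Xi_{w,v}\Big).$$

By (3), each bracket has $V$-norm at most $\Lambda(h^\nu+h^{3\gamma})\le C\Lambda h^\nu$. Since $2\gamma<1$,

$$\frac h2\sum_w(t-w)^{-2\gamma}\le\int_s^t(t-r)^{-2\gamma}dr=C\tau^{1-2\gamma}.$$

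Using (3) again, we obtain

$$\|I_{n+1}-I_n\|\le C\Lambda\tau h^{\nu-1},\qquad |I_{n+1}-I_n|\le C\Lambda\tau^{1-2\gamma}h^{\nu-1}.$$

Sum these geometric series over $n$. The initial term $I_0=S_\tau\Xi_{s,t}$ satisfies $|I_0|\le\Lambda\tau^\gamma$ and $\|I_0-\Xi_{s,t}\|\le\Lambda\tau^{3\gamma}$, which suffices because $\nu\le3\gamma$. ∎

To apply the lemma we compute $\delta\Xi$. By (A1),

$$\|\Phi_{s,t}\|_{C_b^2(V)}+\|\Phi_{s,t}\|_{C_b^1(H)}\le CK\tau^\gamma.\tag{7}$$

Fix $s<u<t$ and put $g=\Phi_{s,u}(z)$. The difference between two Euler steps and one is

$$\Theta(z)=\Phi_{s,u}(z)+\Phi_{u,t}(z+g)-\Phi_{s,t}(z).$$

Chen's relation and Taylor's formula give

$$\begin{aligned}
\Theta(z)={}&\int_0^1(1-\theta)D^2G(z+\theta g)[g,g]\,d\theta\;B_{u,t}+\int_0^1D\Gamma(z+\theta g)[g]\,d\theta\;\mathbb B_{u,t}\\
&+DG(z)\big[\Gamma(z)\mathbb B_{s,u}\big]B_{u,t}.
\end{aligned}$$

As functions of $z\in V$, the factors $D^2G(z+\theta g)$ and $D\Gamma(z+\theta g)$ have $C_b^1$ norm at most $CK$, and $g$ has $C_b^1$ norm at most $CK\tau^\gamma$. Therefore

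$$\|\Theta\|_{C_b^1(V)}\le CK^4\tau^{3\gamma}.\tag{8}$$

For any path $X$ we have $X_s+\Phi_{s,u}(X_s)=X_u-R_{s,u}$. Hence

$$\delta\Xi_{s,u,t}=\Theta(X_s)+\Phi_{u,t}(X_u)-\Phi_{u,t}(X_u-R_{s,u}).\tag{9}$$

**Lemma 2 (polynomial bound).** *There is $q=q(\gamma)$ such that every solution with forcing bounded by $\sup|F_1|$ satisfies*

$$N+|X|_\infty+|X|_\gamma\le CK^q.$$

*Proof.* Take $\kappa\le1$ such that $\nu=\gamma+2\gamma\kappa>1$. By (7)–(9) and the inequality $\min(1,r)\le r^\kappa$,

$$\|\delta\Xi_{s,u,t}\|\le CK^4\tau^{3\gamma}+CK\tau^\gamma\min\big(1,\|R_{s,u}\|\big)\le CK^4(1+N)^\kappa\tau^\nu .$$

So Lemma 1 applies with $\Lambda=CK^4(1+N)^\kappa\ge1$. By (4),

$$|X|_{\nu-2\gamma}\le C\Lambda,\qquad\text{and hence}\qquad |X|_\infty\le C\Lambda.\tag{10}$$

By (3) and Lemma 1, each term on the right of (5) now has $V$-norm at most $C\Lambda\tau^{2\gamma}$. Thus

$$1+N\le CK^4(1+N)^\kappa .$$

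Since $3\gamma>1$, we may choose $\kappa<1$. As $N$ is finite, we get $1+N\le CK^{4/(1-\kappa)}$. Inserting this bound into (10), now used with $\kappa=1$ and $\nu=3\gamma$, bounds $|X|_\gamma$ and $|X|_\infty$. ∎

**Lemma 3 (stability).** *Assume $K\le k$. Let $b:H\to H$ be Lipschitz and bounded by $\sup|F_1|$. Let $X$ and $\bar X$ be solutions with forcings $b(X)+\xi$ and $b(\bar X)$, and put $M_t=\int_0^tS_{t-r}\xi_r\,dr$. Then*

$$|X-\bar X|_\gamma\le C|M|_{2\gamma},$$

*where $C$ may depend on the Lipschitz constant of $b$.*

*Proof.* Put $U=X-\bar X$ and $\rho=|M|_{2\gamma}$. Bars denote the objects associated with $\bar X$. On a closed interval $J$ of length at most $h$, let

$$a=\sup_{t\in J}|U_t|,\qquad \Delta=\sup_{s<t\text{ in }J}\frac{\|R_{s,t}-\bar R_{s,t}\|}{\tau^{2\gamma}}<\infty .$$

By (7), the map $(z,r)\mapsto\Phi_{u,t}(z)-\Phi_{u,t}(z-r)$ on $V\times V$ has Lipschitz constant $C\tau^\gamma$ in $r$ and $C\tau^\gamma\|r\|$ in $z$. Subtract the two identities (9), and use (8) and the bound $\bar N\le C$ from Lemma 2. On $J$ this gives

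$$\|\delta(\Xi-\bar\Xi)_{s,u,t}\|\le Ca\tau^{3\gamma}+C\tau^\gamma\big(\|R_{s,u}-\bar R_{s,u}\|+a\|\bar R_{s,u}\|\big)\le C(a+\Delta)\tau^{3\gamma}.$$

Also $|\Xi_{s,t}-\bar\Xi_{s,t}|\le Ca\tau^\gamma$ by (7). So Lemma 1 applies to $\Xi-\bar\Xi$ with $\nu=3\gamma$ and $\Lambda=C(a+\Delta)$.

The two forcing integrals over $[s,t]$ differ by at most $C(\rho+a)\tau^{2\gamma}$ in $H$. Subtracting the equations (4), and then the equations (5), gives

$$|U_t-S_\tau U_s|\le C(\rho+a+\Delta)\tau^\gamma,\qquad \Delta\le C(\rho+a)+Ch^\gamma\Delta .$$

The constants do not depend on $J$ or $h$. For small $h$ we can therefore absorb the last term, and

$$|U_t-S_\tau U_s|\le C(\rho+a)\tau^\gamma\qquad(s<t\text{ in }J).\tag{11}$$

Decrease $h$ so that $Ch^\gamma\le1/2$ in (11). Taking for $s$ the left endpoint of $J$ yields $a\le2|U_s|+\rho$. Since $U_0=0$, iterating over $\lceil T/h\rceil$ intervals gives $|U|_\infty\le C\rho$.

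The bound $|U_t-S_\tau U_s|\le C\rho\tau^\gamma$ now follows from (11) if $\tau\le h$, and from $|U|_\infty\le C\rho$ if $\tau>h$. ∎

## 4. The fast equation

Define $c>0$ by $3c=2\lambda_1-2L_F-L_G^2$. Write $|Z|_{L^2}=(\mathbb E|Z|^2)^{1/2}$.

**Lemma 4 (energy inequality).** *Let $Z$ be a continuous mild solution on $[s,t]$ of the Itô equation*

$$dZ=\varepsilon^{-1}(AZ+\phi)\,dr+\varepsilon^{-1/2}\sigma\,dW,\qquad Z_s\in L^2,$$

*where $\phi,\sigma$ are continuous and adapted and $\sigma$ is bounded. Suppose that $|\phi|\le L_F|Z|+\beta$ and $|\sigma|\le L_G|Z|+\beta$ for a constant $\beta$. Then*

$$|Z_t|_{L^2}\le e^{-c\tau/\varepsilon}|Z_s|_{L^2}+C\beta .$$

*Proof.* The stochastic convolution is bounded in $L^2$. Gronwall's inequality, applied pathwise to the mild equation, therefore shows that $\sup_r\mathbb E|Z_r|^2<\infty$.

Each coordinate $\langle Z,e_n\rangle$ is a real Itô process. Apply Itô's formula to $e^{2cr/\varepsilon}\langle Z_r,e_n\rangle^2$, take expectations, use $\lambda_n\ge\lambda_1$, and sum over $n$. The result is

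$$\mathbb E|Z_t|^2\le e^{-2c\tau/\varepsilon}\mathbb E|Z_s|^2+\frac1\varepsilon\int_s^te^{-2c(t-r)/\varepsilon}\,\mathbb E\Big[(2c-2\lambda_1)|Z_r|^2+2\langle Z_r,\phi_r\rangle+|\sigma_r|^2\Big]dr .$$

The bracket is at most $-c|Z_r|^2+2(1+L_G)\beta|Z_r|+\beta^2\le C\beta^2$. Integrate and take square roots. ∎

**Lemma 5 (the averaged drift).** *The function $\bar F$ is Lipschitz. Moreover, $\varphi_t(z):=\mathbb EF_1(z,Y_t^{z,0})$ satisfies*

$$|\varphi_t(z)-\bar F(z)|\le Ce^{-ct}(1+|z|).$$

*Proof.* Lemma 4 with $\varepsilon=1$ gives

$$|Y_t^{z,0}|_{L^2}\le C(1+|z|),\qquad |Y_t^{z,v}-Y_t^{z',0}|_{L^2}\le e^{-ct}|v|+C|z-z'|.\tag{12}$$

For bounded Lipschitz $\psi$, invariance of $\mu^z$ and (12) imply

$$\Big|\mathbb E\psi(Y_t^{z,0})-\int\psi\,d\mu^z\Big|\le C_\psi\int\min\big(1,e^{-ct}|v|\big)\,\mu^z(dv),$$

where $C_\psi$ depends only on the bound and the Lipschitz constant of $\psi$.

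Take $\psi=\min(|\cdot|,n)$, let $t\to\infty$, and then let $n\to\infty$. This shows that $\int|v|\,\mu^z(dv)\le C(1+|z|)$. Taking $\psi=F_1(z,\cdot)$ now gives the stated estimate. By (12) the functions $\varphi_t$ are Lipschitz uniformly in $t$, so their pointwise limit $\bar F$ is Lipschitz. ∎

**Lemma 6 (loss of memory).** *Assume $K\le k$ almost surely. Put $\ell=\varepsilon^{1/3}$ and $\xi_t=F_1(X^\varepsilon_t,Y^\varepsilon_t)-\bar F(X^\varepsilon_t)$. If $r,t\in[0,T]$ and $t-r\ge2\ell$, then*

$$\mathbb E\big|\mathbb E[\xi_t\mid\mathcal F_r]\big|\le C\ell^\gamma .$$

*Proof.* We drop the superscript $\varepsilon$. By Lemma 2, $|X|_\infty+|X|_\gamma\le C$ almost surely.

*Step 1: $Y$ solves the Itô equation.* In (6), the coefficients in $Q_{u,v}$ are bounded in $H$ and $\mathcal F_u$-measurable. Hence the terms $S_{(t-u)/\varepsilon}Q_{u,v}$ are martingale differences, and their sum has mean square at most $C_\varepsilon\sum(v-u)^{1+2\gamma}$. For fixed $\varepsilon$ this tends to zero with the mesh. The remaining sum converges in $L^2$ to the Itô integral, because its integrand is bounded, continuous and adapted. So Lemma 4 applies to $Y$, and $\sup_u|Y_u|_{L^2}\le C$.

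*Step 2: $X$ moves little just before time $t$.* Put $s=t-\ell^2$ and $s_0=s-\ell$, so that $r\le s_0<s$. For $u\in[s,t]$, compare $X_u$ with $S_{u-s_0}X_{s_0}$ and $X_s$ with $S_\ell X_{s_0}$. By (3),

$$|X_u-X_s|\le C\ell^\gamma+|S_\ell(S_{u-s}-1)X_{s_0}|\le C\ell^\gamma+C\ell^{-2\gamma}\ell^{4\gamma}\le C\ell^\gamma.\tag{13}$$

*Step 3: freezing.* Let $\hat Y$ solve the fast Itô equation on $[s,t]$, with $X$ replaced by $X_s$ and with $\hat Y_s=0$. By (13), Lemma 4 applies to $Y-\hat Y$ with $\beta=C\ell^\gamma$. Since $\ell^2/\varepsilon=1/\ell$, it gives

$$|Y_t-\hat Y_t|_{L^2}\le Ce^{-c/\ell}+C\ell^\gamma\le C\ell^\gamma .$$

The Brownian motion $\varepsilon^{-1/2}(W_{s+\varepsilon\,\cdot}-W_s)$ is independent of $\mathcal F_s$, so

$$\mathbb E\big[F_1(X_s,\hat Y_t)\mid\mathcal F_s\big]=\varphi_{1/\ell}(X_s).$$

This is immediate if the frozen parameter $X_s$ takes countably many values. The general case follows by uniform approximation and Lemma 4.

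Since $F_1$ and $\bar F$ are Lipschitz, Lemma 5 now gives

$$\mathbb E\big|\mathbb E[\xi_t\mid\mathcal F_s]\big|\le C\,\mathbb E|X_t-X_s|+C\,\mathbb E|Y_t-\hat Y_t|+\mathbb E|\varphi_{1/\ell}(X_s)-\bar F(X_s)|\le C\ell^\gamma .$$

Conditioning further on $\mathcal F_r\subset\mathcal F_s$ does not increase the $L^1$ norm. ∎

## 5. Proof of the theorem

Since $|U|_\eta\le T^{\gamma-\eta}|U|_\gamma$, it suffices to take $\eta=\gamma$.

**Reduction to bounded $K$.** The forcings of $X^\varepsilon$ and $\bar X$ are bounded by $\sup|F_1|$. By Lemma 2 and (A3),

$$\sup_\varepsilon\mathbb E\Big[|X^\varepsilon-\bar X|_\gamma^p\,1_{\{K>k\}}\Big]\le C_p\,\mathbb E\big[K^{pq}1_{\{K>k\}}\big]\longrightarrow0\qquad(k\to\infty).$$

It therefore suffices to prove the theorem under $\mathbb P(\,\cdot\mid K\le k)$ for each large $k$. The event $\{K\le k\}$ belongs to $\mathcal F_0$, so under this measure $W$ is still an $(\mathcal F_t)$-Brownian motion and the equations are unchanged. We may thus assume $K\le k$.

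**The drift error at a fixed time.** Let $\xi$ be as in Lemma 6, and put $M_t=\int_0^tS_{t-r}\xi_r\,dr$. The process $\xi$ is adapted and bounded by $2\sup|F_1|$. Hence

$$\mathbb E|M_t|^2=2\iint_{0<r<u<t}\mathbb E\big\langle S_{t-r}\xi_r,\;S_{t-u}\mathbb E[\xi_u\mid\mathcal F_r]\big\rangle\,dr\,du\le C\ell+C\ell^\gamma\le C\varepsilon^{\gamma/3}.$$

Here we used boundedness on the strip $u-r<2\ell$, and Lemma 6 outside it.

**The drift error in Hölder norm.** Boundedness of $\xi$ also gives $|M_t-S_\tau M_s|\le C\tau$. Comparing each time $t$ with the preceding multiple of $T/n$, we get

$$\mathbb E|M|_\infty\le\sum_{j=0}^{n-1}\mathbb E|M_{jT/n}|+\frac Cn\le Cn\varepsilon^{\gamma/6}+\frac Cn .$$

Letting $\varepsilon\to0$ and then $n\to\infty$ shows that $|M|_\infty\to0$ in probability. Moreover,

$$|M_t-S_\tau M_s|\le\min\big(C\tau,\,2|M|_\infty\big)\le C\tau^{2\gamma}|M|_\infty^{1-2\gamma}.$$

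**Conclusion.** By Lemma 5 we may apply Lemma 3 with $b=\bar F$. It yields

$$|X^\varepsilon-\bar X|_\gamma\le C|M|_{2\gamma}\le C|M|_\infty^{1-2\gamma}.$$

The right side is bounded by a constant and tends to zero in probability. It therefore tends to zero in every $L^p$. ∎
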